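\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

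\title{Locally conformally K\"ahler solvmanifolds from rational forms \\ of Lie algebras associated to graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Locally conformally K\"ahler (LCK) manifolds form one of the best studied classes of non-K\"ahler manifolds, but there are few ways to construct compact ones. In complex dimension at least three, the known examples come from manifolds with potential, Kato manifolds and Oeljeklaus--Toma manifolds. In particular, it has been an open problem whether every LCK solvmanifold is a Vaisman manifold, an Inoue surface or an Oeljeklaus--Toma manifold.

We show that the answer is negative. From a Galois action on a graph and a group of algebraic units we build a compact complex solvmanifold, and we prove that it admits an LCK metric exactly when complex conjugation fixes a single edge of the graph pointwise. This gives infinitely many LCK manifolds in every even complex dimension at least four. Their fundamental groups separate them from all three classes above, and they have no proper subvarieties of positive dimension.
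\end{abstract}

\section{Introduction}

A Hermitian metric on a complex manifold, with fundamental form $\omega$, is \textit{locally conformally K\"ahler} (LCK) if $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, called the \textit{Lee form}. Equivalently, the metric is conformal on the universal cover to a K\"ahler metric on which the deck group acts by homotheties. The basic example is the Hopf manifold $(\C^n\setminus\{0\})/\langle z\mapsto 2z\rangle$. It is a \textit{Vaisman} manifold, meaning that its Lee form is non-zero and parallel.

Most non-K\"ahler compact complex surfaces are LCK \cite{Tr,Be,Br}. In higher dimensions examples are much scarcer. Those known to us arise, by operations such as blowing up, from three classes, all treated in the monograph \cite{OV3}. These are the LCK manifolds with potential, which include the Vaisman manifolds, the Kato manifolds \cite{IOP}, and the manifolds that Oeljeklaus and Toma \cite{OT} attached to number fields with one complex place.

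A natural place to look for more is among \textit{solvmanifolds}. By this we mean quotients $\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice, with a left-invariant complex structure. The results so far have pointed towards rigidity. Sawai \cite{Sa} proved that non-K\"ahler LCK nilmanifolds are Vaisman. Kasuya \cite{Kas} showed that Oeljeklaus--Toma manifolds are solvmanifolds without Vaisman metrics. The Oeljeklaus--Toma manifolds with several complex places are never LCK, by work of Dubickas \cite{Du} and of Deaconu and Vuletescu \cite{DV}. Kanda \cite{Kan} proved that, within a certain class of solvable groups, every non-Vaisman LCK solvmanifold comes from the Oeljeklaus--Toma construction.

In summary, the non-K\"ahler LCK solvmanifolds in the literature are, to the best of our knowledge, Vaisman manifolds, Inoue surfaces \cite{In} and Oeljeklaus--Toma manifolds; see \cite{AO} for a survey. It has remained open whether there are others. In this paper we construct others in every even complex dimension at least four.

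Our method comes from the characterization of Anosov rational forms by Der\'e and Witdouck \cite{DW}. They describe a rational form of the nilpotent Lie algebra of a graph by a Galois action. Its automorphisms are obtained from Galois-equivariant families of units on the vertices, supplied by Dirichlet's theorem. The outcome then depends on the Galois orbits and on what complex conjugation fixes. We follow the same scheme, with one new ingredient: edges on which complex conjugation acts differently are given different complex geometries. Edges that are conjugate over $\Q$ can then play different roles in the metric.

Let $K$ be a totally real number field of degree $k$, and let $F/K$ be a quadratic extension with non-trivial automorphism $x\mapsto x'$. For an embedding $\sigma:F\to\C$, put $\sigma'(x)=\sigma(x')$. Let $\G$ be the graph whose vertices are the $2k$ embeddings of $F$ and whose edges are the $k$ pairs $\{\sigma,\sigma'\}$. The group $\Gal(\overline{\Q}/\Q)$ acts on $\G$, transitively on the vertices. Complex conjugation preserves each edge, and we call an edge \textit{real} if both of its vertices are fixed. We write $a$ for the number of real edges and always assume $a\geq 1$.

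To every \textit{admissible} group $U$ of units of $F$ (Definition \ref{def:admissible}) we attach a solvmanifold $X(F,U)$ of complex dimension $2k$. Its universal cover is
\[(\mathbb{H}\times\C)^a\times(\mathbb{B}^2)^{k-a},\]
where $\mathbb{H}$ is the upper half-plane and $\mathbb{B}^2$ is the unit ball in $\C^2$.

\begin{theoremintro}\label{thm:main}
The solvmanifold $X(F,U)$ admits an LCK metric if and only if $\G$ has exactly one real edge. In that case it admits a left-invariant LCK metric, all of its LCK metrics have the same Lee class, and none of them has a potential.
\end{theoremintro}

The condition is easy to meet. For instance, it holds for the field generated by any Salem number. For $k=1$ we recover Inoue surfaces of type $S^+$, whose LCK metrics are due to Tricerri \cite{Tr}. For $k\geq2$ we leave the known classes. We call two groups \textit{commensurable} if they have isomorphic subgroups of finite index.

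\begin{corintro}\label{cor:new}
For every $k\geq 2$ there are infinitely many LCK solvmanifolds of complex dimension $2k$ with pairwise non-commensurable fundamental groups. None of these groups is commensurable with the fundamental group of a $2k$-dimensional compact LCK manifold with potential, Kato manifold or Oeljeklaus--Toma manifold.
\end{corintro}

Hence these manifolds cannot be reached from the three classes by deformations, bimeromorphic modifications, and finite unramified covers or quotients. They also have very little cohomology and no interesting subvarieties.

\begin{corintro}\label{cor:simple}
If $\G$ has exactly one real edge, then $X(F,U)$ has the Betti numbers of $T^k\times S^{3k}$. It has no irreducible closed analytic subset of dimension strictly between $0$ and $2k$.
\end{corintro}

The closest earlier construction is that of Miebach and Oeljeklaus \cite{MO}. It is essentially the case in which all edges are real and $U$ consists of units of relative norm one, and it gives no LCK manifolds beyond surfaces. Our K\"ahler potential combines a term of Tricerri's type with a term of the type used in \cite{OT}. The averaging argument is Belgun's \cite{Be}, and the argument on subvarieties adapts one of Ornea and Verbitsky \cite{OV2}. The same rational forms were recently used for a different purpose in \cite{DVa}. We do not claim a complete classification of LCK solvmanifolds.

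\section{Preliminaries}

\subsection{Number fields and admissible groups of units}

We keep the notation of the introduction and write $\OO_F$ for the ring of integers of $F$. Choose one vertex $\sigma_1,\ldots,\sigma_k$ on each edge, with the real edges listed first. For $j>a$ we have $\sigma_j'=\overline{\sigma_j}$.

A unit of $\OO_F$ is \textit{positive} if its images under all real embeddings are positive. The positive units form a torsion-free subgroup of finite index in $\OO_F^\times$. For such a unit $u$, set
\[
m_j(u)=\begin{cases}\log\sigma_j(u)&\text{if } j\leq a,\\ 2\log|\sigma_j(u)|&\text{if } j>a.\end{cases}
\]
By Dirichlet's unit theorem, the map
\begin{equation}\label{eq:dirichlet}
u\longmapsto\big(m_1(u),\ldots,m_k(u),\log\sigma_1'(u),\ldots,\log\sigma_a'(u)\big)
\end{equation}
identifies the positive units with a lattice in the hyperplane of $\R^{k+a}$ on which the coordinates sum to zero.

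\begin{definition}\label{def:admissible}
A group $U$ of positive units is \textit{admissible} if $m=(m_1,\ldots,m_k)$ maps it isomorphically onto a lattice in $\R^k$.
\end{definition}

Since $a\geq1$, the hyperplane projects onto the first $k$ coordinates. So there are $k$ positive units with linearly independent images under $m$, and they generate an admissible group. If $a=1$, the projection is bijective, and the admissible groups are exactly the subgroups of finite index in the group of positive units.

\begin{lemma}\label{lem:subfield}
A subgroup of $\OO_F^\times$ of rank at least $k$ is not contained in a proper subfield of $F$.
\end{lemma}
\begin{proof}
A proper subfield has degree at most $k$, so its unit group has rank at most $k-1$.
\end{proof}

\begin{lemma}\label{lem:relations}
Assume that $a=1$ and that $U$ is admissible. If integers $n_\sigma$ satisfy $\prod_\sigma\sigma(u)^{n_\sigma}=1$ for all $u\in U$, then they are all equal.
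\end{lemma}
\begin{proof}
The image of $U$ under (\ref{eq:dirichlet}) spans the hyperplane. Taking logarithms of absolute values therefore gives
\[n_{\sigma_1}=n_{\sigma_1'}=\tfrac12(n_{\sigma_j}+n_{\sigma_j'})\qquad\text{for all } j.\]
Every Galois conjugate of the relation also holds on $U$, and every edge can be moved to $\{\sigma_1,\sigma_1'\}$. Hence $n_\sigma=n_{\sigma'}$ for all $\sigma$, and the claim follows.
\end{proof}

\subsection{The Lie algebra associated to $\G$ and its rational form}\label{sec:form}

The $2$-step nilpotent Lie algebra $\n_\G^\C$ associated to $\G$ has the vertices and edges as a basis. The bracket of two adjacent vertices is, up to sign, the edge joining them, and all other brackets of basis vectors vanish. In our case it is a direct sum of $k$ Heisenberg algebras of dimension three.

Let $F^-=\{s\in F\mid s'=-s\}$ and $\OO_F^-=\OO_F\cap F^-$. The space $F\oplus F^-$ is a rational Lie algebra for the bracket
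\[[(p,s),(q,t)]=(0,2(p'q-pq')).\]
Suitably scaled, the coordinates $\sigma(p)$ and $\sigma_j(s)$ identify its complexification with $\n_\G^\C$. So it is a rational form, twisted by the Galois action on $\G$ as in \cite{DW}. A unit $u$ acts on it by $(p,s)\mapsto(up,uu's)$, with eigenvalue $\sigma(u)$ on the vertex $\sigma$.

The corresponding real Lie group is $N=N_1\times\cdots\times N_k$. Here $N_j$ consists of triples $(p,p',s)$, with product
\begin{equation}\label{eq:law}
(p,p',s)(q,q',t)=(p+q,\ p'+q',\ s+t+p'q-pq').
\end{equation}
For $j\leq a$ the three entries are independent real numbers. For $j>a$ we require $p\in\C$, $p'=\bar p$ and $s\in i\R$. The elements
\[\big(\sigma_j(p),\sigma_j'(p),\sigma_j(s)\big)_{1\leq j\leq k}\qquad\text{with } p\in\OO_F,\ s\in\OO_F^-,\]
which we denote by $(p,s)$, form a subgroup $\Lambda$. It is a cocompact lattice in $N$, because $\OO_F$ and $\OO_F^-$ are lattices in $F\otimes\R$ and $F^-\otimes\R$.

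\begin{lemma}\label{lem:dense}
Let $W=\{(0,p',s)\mid p',s\in\R\}\subset N_1$. Then $\Lambda$ and $W$ generate a dense subgroup of $N$.
\end{lemma}
\begin{proof}
Every character of the torus $(F^-\otimes\R)/\OO_F^-$ has the form $x\mapsto\exp(2\pi i\Tr(cx))$ with $c\in F^-$. On the element $(0,0,s)\in W$ we have $\Tr(cx)=2\sigma_1(c)s$. So no non-trivial character is trivial on this line, and the closure of our subgroup contains the centre $F^-\otimes\R$ of $N$.

The quotient of $N$ by its centre is $F\otimes\R$. The characters of $(F\otimes\R)/\OO_F$ have the same form, now with $c\in F$. On the image of $(0,p',0)$ we have $\Tr(cx)=\sigma_1'(c)p'$, so the same argument shows that the closure is all of $N$.
\end{proof}

\subsection{LCK metrics}

Replacing $\omega$ by $e^f\omega$ replaces $\theta$ by $\theta+df$. The class $[\theta]\in H^1(X;\R)$ is the \textit{Lee class}. An LCK metric \textit{has a potential} if its K\"ahler form on the universal cover equals $\ddb\varphi$, for a positive function $\varphi$ that every deck transformation multiplies by a constant. In that case
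\begin{equation}\label{eq:exact}
\omega=d\eta-\theta\wedge\eta
\end{equation}
for some $1$-form $\eta$, and this property is invariant under conformal changes. Vaisman metrics have a potential \cite{OV3}.

\begin{lemma}[Belgun \cite{Be}]\label{lem:average}
Let $\omega$ be an LCK metric on a solvmanifold $\Gamma\backslash G$, with left-invariant Lee form $\theta$. Then there is a left-invariant LCK metric $\omega^0$ with Lee form $\theta$. If $\omega$ satisfies (\ref{eq:exact}), then so does $\omega^0$, with a left-invariant $\eta$.
\end{lemma}
\begin{proof}
For a form $\beta$, define a left-invariant form $\beta^0$ by integrating $\beta(V_1,\ldots,V_r)$ against the Haar probability measure of $\Gamma\backslash G$, for left-invariant vector fields $V_i$. These fields preserve the measure, so $(d\beta)^0=d(\beta^0)$. Moreover $(\theta\wedge\beta)^0=\theta\wedge\beta^0$. Since the complex structure is left-invariant, the average of a positive $(1,1)$-form is a positive $(1,1)$-form.
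\end{proof}

\begin{lemma}\label{lem:centre}
The fundamental group of a compact LCK manifold with potential, of complex dimension at least three, has a central element of infinite order.
\end{lemma}
\begin{proof}
Ornea and Verbitsky proved that such a manifold has a deformation admitting a Vaisman metric \cite{OV1,OV3}. So we may assume that $\theta$ is parallel and non-zero. Its dual vector field is Killing, and the closure of its flow is a compact torus preserving $\theta$. The form $\theta$ is constant on each generating vector field of this torus, and not all these constants vanish. Hence some circle subgroup has orbits with non-zero $\theta$-period. An orbit of a circle action represents a central element of the fundamental group, and the period shows that it has infinite order.
\end{proof}

\section{Reduction to algebraic units}

We first construct $X(F,U)$. We then show that any LCK metric on it imposes multiplicative relations on $U$.

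\subsection{The solvmanifolds $X(F,U)$}

On real and non-real edges alike, let $N_j$ act on $\C^2$ by
\begin{equation}\label{eq:action}
(p,p',s)\cdot(w,z)=(w+p,\ z+2p'w+pp'+s).
\end{equation}
This is an action for the product (\ref{eq:law}), because
\[pp'+qq'+2p'q=(p+q)(p'+q')+p'q-pq'.\]
The domain on which we use it does depend on the edge. Put
\[
y_j=\begin{cases}\im w&\text{if } j\leq a,\\ \re z-|w|^2&\text{if } j>a,\end{cases}
\qquad\qquad \Omega_j=\{(w,z)\in\C^2\mid y_j>0\}.
\]
Thus $\Omega_j=\mathbb{H}\times\C$ for $j\leq a$, while for $j>a$ it is the Siegel model of the ball $\mathbb{B}^2$. Let $\Omega=\Omega_1\times\cdots\times\Omega_k$, with coordinates $(w_j,z_j)$.

Fix an admissible group $U$. Since it is free abelian and consists of positive units, we can choose homomorphisms $\ell_\sigma:U\to\C$ with
\[e^{\ell_\sigma(u)}=\sigma(u)\qquad\text{and}\qquad \ell_{\bar\sigma}=\overline{\ell_\sigma}.\]
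Extend them $\R$-linearly to $A=U\otimes\R$, and write $\ell_j=\ell_{\sigma_j}$ and $\ell_j'=\ell_{\sigma_j'}$. Then $m_j=\ell_j$ for $j\leq a$, and $m_j=\ell_j+\ell_j'$ for $j>a$. Since units have norm $\pm1$,
\begin{equation}\label{eq:product}
\sum_{j=1}^k(\ell_j+\ell_j')=0.
\end{equation}
An element $h\in A$ acts on $\Omega_j$ by
\[h\cdot(w,z)=\big(e^{\ell_j(h)}w,\ e^{\ell_j(h)+\ell_j'(h)}z\big).\]
It multiplies $y_j$ by $e^{m_j(h)}$, and it normalizes $N_j$ according to
\begin{equation}\label{eq:conj}
h(p,p',s)h^{-1}=\big(e^{\ell_j(h)}p,\ e^{\ell_j'(h)}p',\ e^{\ell_j(h)+\ell_j'(h)}s\big).
\end{equation}

\begin{prop}\label{prop:construction}
The simply connected solvable group $G=N\rtimes A$ acts holomorphically and simply transitively on $\Omega$. The subgroup $\Gamma=\Lambda\rtimes U$ is a cocompact lattice in $G$.
\end{prop}
\begin{proof}
It follows from (\ref{eq:action}) that $N_j$ preserves $y_j$. For $j\leq a$, the element $(p,p',s)$ sends $(iy,0)$ to $(p+iy,\ pp'+s+2ip'y)$. For $j>a$, it sends $(0,y)$ to $(p,\ y+|p|^2+s)$. In both cases $N_j$ acts simply transitively on each level set of $y_j$ in $\Omega_j$.

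So the $N$-orbits are the fibres of $(y_1,\ldots,y_k):\Omega\to\R_{>0}^k$. Admissibility says that $m:A\to\R^k$ is an isomorphism, so $A$ permutes these fibres simply transitively. Finally, by (\ref{eq:conj}) a unit $u\in U$ acts on $\Lambda$ by $(p,s)\mapsto(up,uu's)$. Thus $\Gamma$ is a subgroup, and it is a cocompact lattice because $\Lambda\subset N$ and $U\subset A$ are.
\end{proof}

\begin{definition}
We set $X(F,U)=\Gamma\backslash\Omega$.
\end{definition}

We identify $G$ with $\Omega$ through the orbit of the point $o$ with coordinates $(i,0)$ for $j\leq a$ and $(0,1)$ for $j>a$. The complex structure then becomes left-invariant, so $X(F,U)$ is a solvmanifold of complex dimension $2k$. It is a fibre bundle over the torus $A/U$ with fibre $\Lambda\backslash N$.

\subsection{The condition on the units}

\begin{prop}\label{prop:units}
Let $\omega$ be any LCK metric on $X(F,U)$, with Lee form $\theta$. Then $[\theta]$ vanishes on $\Lambda$, and
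\begin{equation}\label{eq:lee}
[\theta](u)=-\log\sigma_j(uu'^2)\qquad\text{for all } u\in U \text{ and all } j\leq a.
\end{equation}
Moreover, $\omega$ is not of the form (\ref{eq:exact}).
\end{prop}
\begin{proof}
The commutator subgroup of $\Lambda$ has finite index in the centre $\OO_F^-$. For $u\in U\setminus\{1\}$, the commutators of $u$ with $\Lambda$ project onto $(u-1)\OO_F$, which has finite index in $\OO_F$. So $[\Gamma,\Gamma]$ has finite index in $\Lambda$, and
\[H^1(X(F,U);\R)=\Hom(U,\R).\]
This space is spanned by the classes of the left-invariant forms $d\log y_j$. After a conformal change we may therefore assume that $\theta$ is left-invariant and vanishes on the Lie algebra of $N$. By Lemma \ref{lem:average} we may also assume that $\omega$ is left-invariant.

Fix $j\leq a$. Let $S$ and $P$ be the generators of the one-parameter subgroups $(0,0,s)$ and $(0,p',0)$ of $N_j$. They commute. At $o$ they move $z_j$ with velocities $1$ and $2i$, and they fix all other coordinates. So $P=2JS$, where $J$ is the complex structure, and hence $\omega(S,P)\neq0$.

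For $h\in A$, formula (\ref{eq:conj}) gives $[h,S]=(\ell_j+\ell_j')(h)S$ and $[h,P]=\ell_j'(h)P$. Evaluating $d\omega=\theta\wedge\omega$ on $(h,S,P)$, we find
\[-(\ell_j+2\ell_j')(h)\,\omega(S,P)=\theta(h)\,\omega(S,P).\]
Taking $h=u$ proves (\ref{eq:lee}).

For every left-invariant $\eta$, the form $d\eta-\theta\wedge\eta$ vanishes on $(S,P)$, because $[S,P]=0$ and $\theta(S)=\theta(P)=0$. The last claim now follows from Lemma \ref{lem:average}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We need one lemma on the units and one on the functions that make up the K\"ahler potential.

\begin{lemma}\label{lem:injective}
The homomorphism $u\mapsto uu'^2$ is injective on $U$.
\end{lemma}
\begin{proof}
If $uu'^2=1$, then also $u'u^2=1$. Hence $u^3=(u'u^2)^2/(uu'^2)=1$, and $U$ is torsion-free.
\end{proof}

Suppose that $a=1$, and define two functions on $\Omega$ by
\[\psi=\frac{(\im z_1)^2}{y_1},\qquad\qquad \Phi=\frac{1}{y_1\,y_2^2\cdots y_k^2}.\]
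Let $\chi:G\to\R_{>0}$ be the character that is trivial on $N$ and equals $e^{\ell_1+2\ell_1'}$ on $A$.

\begin{lemma}\label{lem:potential}
Assume that $a=1$.
\begin{enumerate}
\item[(i)] For all $g\in G$ we have $g^*\Phi=\chi(g)\Phi$ and $g^*(\ddb\psi)=\chi(g)\,\ddb\psi$.
\item[(ii)] The form $\alpha=\ddb\log\Phi$ is semi-positive, and its kernel at each point is the complex line spanned by $\partial/\partial z_1$.
\item[(iii)] The form $\ddb\psi$ is semi-positive, and it is positive on this line.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $\Phi$ is $N$-invariant. The factors $N_j$ with $j\geq2$ fix $\psi$. An element $(p,p',s)\in N_1$ replaces $\im z_1$ by $\im z_1+2p'y_1$. It therefore adds to $\psi$ the function $4p'\im z_1+4p'^2\im w_1$, which is pluriharmonic.

An element $h\in A$ multiplies $\psi$ by the exponential of
\[2(\ell_1+\ell_1')(h)-\ell_1(h)=(\ell_1+2\ell_1')(h).\]
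By (\ref{eq:product}) we have $m_2+\cdots+m_k=-(\ell_1+\ell_1')$. So $h$ multiplies $\Phi$ by the exponential of
\[-\ell_1(h)-2(m_2+\cdots+m_k)(h)=(\ell_1+2\ell_1')(h).\]

(ii) We compute
\[\ddb(-\log y_1)=\frac{i\,dw_1\wedge d\bar w_1}{4y_1^2},\qquad
\ddb(-\log y_j)=\frac{i\,dw_j\wedge d\bar w_j}{y_j}+\frac{i\,\partial y_j\wedge\bar\partial y_j}{y_j^2}\quad(j\geq2).\]
For $j\geq2$ the forms $dw_j$ and $\partial y_j=\frac12dz_j-\bar w_j\,dw_j$ are independent, so the second expression is positive on $\Omega_j$. The form $\alpha$ is a sum of these $k$ forms with positive coefficients.

(iii) Differentiating twice gives
\[\ddb\psi=\frac{i}{2y_1}\,\kappa\wedge\bar\kappa,\qquad\text{where}\quad\kappa=dz_1-\frac{\im z_1}{y_1}\,dw_1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First assume that $a\geq2$ and that $X(F,U)$ has an LCK metric. By Proposition \ref{prop:units}, every element $uu'^2$ with $u\in U$ lies in
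\[E=\{x\in F\mid\sigma_1(x)=\sigma_2(x)\}.\]
This is a proper subfield of $F$, since $\sigma_1\neq\sigma_2$. By Lemma \ref{lem:injective}, these elements form a group of units of rank $k$. This contradicts Lemma \ref{lem:subfield}.

Conversely, assume that $a=1$, and put
\begin{equation}\label{eq:metric}
\widetilde\omega=\ddb(\psi+\Phi),\qquad\qquad\omega=\Phi^{-1}\widetilde\omega.
\end{equation}
We have
\[\ddb\Phi=\Phi\,\big(\alpha+i\,\partial\log\Phi\wedge\bar\partial\log\Phi\big)\geq\Phi\,\alpha.\]
So $\widetilde\omega\geq\ddb\psi+\Phi\alpha$, which is positive by parts (ii) and (iii) of Lemma \ref{lem:potential}. Thus $\widetilde\omega$ is a K\"ahler form on $\Omega$. By part (i), the form $\omega$ is $G$-invariant. It satisfies $d\omega=\theta\wedge\omega$ for the closed $G$-invariant form $\theta=-d\log\Phi$. Hence it descends to a left-invariant LCK metric on $X(F,U)$.

Proposition \ref{prop:units} determines the Lee class of any LCK metric on $X(F,U)$, and shows that none has a potential.
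\end{proof}

\begin{remark}
The function $\psi+\Phi$ is not a potential in the sense of Section 2.3, because $\Lambda$ preserves $\psi$ only up to pluriharmonic terms. By (\ref{eq:lee}) and Lemma \ref{lem:injective}, the periods of the Lee class form a group of rank $k$. In particular, $X(F,U)$ is not K\"ahler.
\end{remark}

\section{Examples and applications}

We begin with the fundamental groups, which separate the new manifolds from the known ones and from each other.

\begin{prop}\label{prop:group}
Assume that $a=1$ and $k\geq2$, and let $\Gamma_0$ be a subgroup of finite index in $\Gamma$. Then $\Gamma_0$ has trivial centre and is not metabelian. Moreover, the abstract group $\Gamma_0$ determines $F$ up to isomorphism.
\end{prop}
\begin{proof}
Let $\Lambda_0=\Gamma_0\cap\Lambda$, and let $U_0$ be the image of $\Gamma_0$ in $U$. They have finite index in $\Lambda$ and $U$. The centre $Z(\Lambda_0)$ consists of the elements with $p=0$. So $(\Lambda_0/Z(\Lambda_0))\otimes\Q=F$, and $\Gamma_0$ acts on this space through multiplication by $U_0$.

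A central element of $\Gamma_0$ acts trivially on $F$, so it is some $(p,s)\in\Lambda$. Since $U_0\neq1$, we get $p=0$. Then $uu's=s$ for all $u\in U_0$. As $k\geq2$, the field $K$ has a unit of infinite order, and some non-trivial power $u$ of it lies in $U_0$. For this element $uu'=u^2\neq1$, so $s=0$.

The commutator subgroup of $\Gamma_0$ lies in $\Lambda$ and projects onto a subgroup of finite index in $\OO_F$. The form $p'q-pq'$ does not vanish identically on such a subgroup. Hence the commutator subgroup is not abelian.

Finally, let $\gamma\in\Gamma_0$ have image $u\neq1$ in $U$. Iterated commutators of $\gamma$ with an element $(p,s)\in\Lambda_0$ project to $(u-1)^np$, which is never zero if $p\neq0$. So $\gamma$ lies in no nilpotent normal subgroup of $\Gamma_0$, and $\Lambda_0$ is the largest such subgroup. The $\Q$-algebra generated by the action of $\Gamma_0$ on $(\Lambda_0/Z(\Lambda_0))\otimes\Q$ is therefore an invariant of $\Gamma_0$. It is the field $\Q(U_0)$, which equals $F$ by Lemma \ref{lem:subfield}.
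\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:new}]
Let $K$ be totally real of degree $k$. It is dense in $K\otimes\R=\R^k$, so some $d\in K$ is positive under one embedding and negative under all the others. For every prime number $q$, the quadratic extension $F=K(\sqrt{qd})$ has $a=1$. These fields fall into infinitely many isomorphism classes, since $F$ is ramified at $q$ for all but finitely many $q$. By Theorem \ref{thm:main} and Proposition \ref{prop:group}, they give infinitely many LCK solvmanifolds with pairwise non-commensurable fundamental groups.

Kato manifolds have infinite cyclic fundamental group \cite{IOP}, and Oeljeklaus--Toma manifolds have metabelian fundamental group \cite{OT}. For a manifold with potential, Lemma \ref{lem:centre} shows that every subgroup of finite index in the fundamental group has non-trivial centre. Proposition \ref{prop:group} excludes all three cases.
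\end{proof}

Next we turn to cohomology and subvarieties. Both depend on the transitivity of the Galois action on $\G$, through Lemmas \ref{lem:relations} and \ref{lem:dense}.

\begin{proof}[Proof of Corollary \ref{cor:simple}]
By Nomizu's theorem \cite{No}, the cohomology of the fibre $\Lambda\backslash N$ is the Lie algebra cohomology of $N$, equivariantly for $U$. Over $\C$, it is the tensor product of the cohomologies of $k$ Heisenberg algebras. If $x,x',\zeta$ are dual to the two vertices and to the edge of one factor, the cohomology of that factor has basis
\[1,\quad x,\quad x',\quad x\wedge\zeta,\quad x'\wedge\zeta,\quad x\wedge x'\wedge\zeta.\]
So $U$ acts diagonally on $H^*(\Lambda\backslash N;\C)$, by characters $\prod_\sigma\sigma(u)^{-n_\sigma}$. On each edge, the pair $(n_\sigma,n_{\sigma'})$ is respectively
\[(0,0),\quad(1,0),\quad(0,1),\quad(2,1),\quad(1,2),\quad(2,2).\]
By Lemma \ref{lem:relations} and (\ref{eq:product}), the trivial character occurs exactly twice, in degrees $0$ and $3k$. The cohomology of $U\cong\Z^k$ with coefficients in a non-trivial character vanishes. Hence the spectral sequence of the bundle over $A/U$ has just two non-zero rows, in degrees $0$ and $3k$, each equal to $H^*(T^k;\C)$. It degenerates because $3k+1>k$. This gives the Betti numbers.

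Now let $Z$ be an irreducible closed analytic subset of dimension $r>0$, and let $\widetilde Z$ be its preimage in $\Omega$. The form $\bar\partial\log\Phi$ is $G$-invariant, so the form $\alpha$ of Lemma \ref{lem:potential} is exact on $X(F,U)$. Stokes' theorem for analytic sets gives $\int_Z\alpha^r=0$. Since $\alpha$ is semi-positive, it is degenerate on the tangent space at every smooth point of $Z$. By Lemma \ref{lem:potential}(ii), the field $\partial/\partial z_1$ is thus tangent to the smooth part of $\widetilde Z$.

It follows that the $z_1$-line through a smooth point meets $\widetilde Z$ in a set with non-empty interior, and so lies in $\widetilde Z$. Smooth points are dense, so $\widetilde Z$ is a union of $z_1$-lines. By (\ref{eq:action}), these lines are the orbits of the group $W$ of Lemma \ref{lem:dense}. The closed set $\widetilde Z$ is therefore invariant under both $W$ and $\Lambda$, and hence under $N$.

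At a smooth point, the tangent space of $\widetilde Z$ thus contains $\bigcap_j\ker dy_j$. A $(1,0)$-form vanishing on this intersection equals $\sum_jc_j\,dy_j$ for some $c_j\in\C$ with $\sum_jc_j\,\bar\partial y_j=0$. The forms $\bar\partial y_j$ are non-zero and live on different factors, so all $c_j$ vanish. Hence $r=2k$.
\end{proof}

\begin{example}[An explicit fourfold]
Let $\vartheta=\sqrt[4]{2}$, $F=\Q(\vartheta)$ and $K=\Q(\sqrt2)$, so that $\vartheta'=-\vartheta$. The graph has the real edge $\{\vartheta,-\vartheta\}$ and the non-real edge $\{i\vartheta,-i\vartheta\}$. The units $(1+\vartheta)^2$ and $1+\vartheta^2$ are positive. They are independent, since no non-trivial power of the first lies in $K$. So they generate an admissible group $U$.

The manifold $X(F,U)$ is a quotient of $\mathbb{H}\times\C\times\mathbb{B}^2$ with the Betti numbers of $T^2\times S^6$. Its LCK metric is conformal to
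\[\boxed{\ \ddb\left(\frac{(\im z_1)^2}{\im w_1}+\frac{1}{\im w_1\,(\re z_2-|w_2|^2)^2}\right).}\]
\end{example}

\begin{example}[Salem numbers]
Let $\lambda$ be a Salem number of degree $2k\geq4$. Its conjugates are $\lambda$, $\lambda^{-1}$ and $k-1$ pairs of complex conjugate numbers on the unit circle. Take $F=\Q(\lambda)$ and $K=\Q(\lambda+\lambda^{-1})$. The only real edge is $\{\lambda,\lambda^{-1}\}$, so every Salem number gives an LCK solvmanifold whose complex dimension equals its degree.
\end{example}

Two questions are left open. Our construction gives only even complex dimensions, and we do not know whether there are new LCK solvmanifolds in odd dimensions. Nor do we know whether the list of LCK solvmanifolds becomes complete, up to finite covers and deformations, once the manifolds $X(F,U)$ with one real edge are added.

\end{document}
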